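\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\be}{\mathbf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
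\newcommand{\eu}{\mathrm{eu}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title{On the Riemann--Roch problem for numerically flat bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a numerically flat vector bundle of rank $r\ge2$ on a smooth complex projective variety. We show that, for every coherent sheaf $\cG$ on $\PP(E)$, each cohomology group of $\cG(k)$ has dimension $c(k)k^{r-1}+O(k^{r-2})$, with $c$ periodic and rational. The proof interpolates these groups $p$-adically in $k$, and needs no hypothesis on the monodromy of $E$ or on its reductions modulo primes. As a consequence, on any geometrically ruled surface, including those of Mumford, $h^0(A+kD)$ is a quasi-polynomial in $k$ up to a bounded error.
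\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $L$ be a line bundle on a complex projective variety $Z$, and let $\cG$ be a coherent sheaf on $Z$. The Riemann--Roch theorem gives the Euler characteristic of $\cG\otimes L^k$. The \emph{Riemann--Roch problem} asks for the individual dimensions $h^q(Z,\cG\otimes L^k)$ as $k\to\infty$. For an effective divisor $D$ on a smooth surface, Zariski \cite{Zar} showed that $h^0(kD)$ is a polynomial in $k$ plus a bounded function, and Cutkosky and Srinivas \cite{CS} showed that the bounded function is eventually periodic. They also found a threefold on which the leading coefficient is irrational.

These results do not reach nef line bundles none of whose powers has a section, for which the twist by $\cG$ is essential. The standard example is due to Mumford \cite[I.10.6]{Har}. Let $X$ be a curve of genus $g\ge2$, let $E$ be the bundle attached to a representation $\pi_1(X)\to\mathrm{SU}(2)$ with dense image, and take $L=\cO(1)$ on $Z=\PP(E)$. Then $L$ has positive degree on every curve, but $L^2=0$. Twisting by a line bundle $M$ from $X$ leads to the numbers
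\begin{equation}\label{eq:mumford}
 h^0(X,M\otimes\Sym^kE).
\end{equation}
They are $O(k)$, and Riemann--Roch determines them if $\deg M<0$ or $\deg M>2g-2$. In between, to our knowledge, it was not known whether their ratio to $k$ converges, even along arithmetic progressions, or whether they can grow like $\sqrt k$.

In this paper we answer these questions, for bundles of any rank on varieties of any dimension.

\subsection*{The main result}

The statement involves the following data.
\begin{itemize}
\item A smooth connected projective variety $X$ over $\CC$.
\item A vector bundle $E$ of rank $r\ge2$ on $X$ which is \emph{numerically flat}, meaning that $E$ and its dual are nef. Unitary flat bundles are examples. On a curve, the condition says that $E$ is semistable of degree $0$.
\item A coherent sheaf $\cG$ on $\PP(E)=\operatorname{Proj}\Sym E$.
\end{itemize}
The line bundle $\cO(1)$ on $\PP(E)$ is nef, of numerical dimension $r-1$. If $\cG$ is the pullback of a sheaf $\cF$ on $X$, then $H^q(\PP(E),\cG(k))=H^q(X,\cF\otimes\Sym^kE)$.

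\begin{theorem}\label{thm:main}
For every $q$ there is a periodic function $c_q:\ZZ\to\QQ$ such that
\[ h^q(\PP(E),\cG(k))=c_q(k)\binom{k+r-1}{r-1}+O(k^{r-2})\qquad(k\to\infty). \]
\end{theorem}

For $r=2$ the error is bounded, and we obtain a twisted form of Zariski's theorem.

\begin{corollary}\label{cor:ruled}
Let $A$ and $D$ be any divisors on a complex geometrically ruled surface. There is a quasi-polynomial $P$ of degree at most $2$, with rational coefficients, such that $h^0(A+kD)=P(k)+O(1)$ for $k\ge0$.
\end{corollary}

For faithful monodromy on a curve we can also compute the coefficient.

\begin{corollary}\label{cor:faithful}
Let $X$ be a curve of genus $g\ge2$, and let $E$ come from a representation $\pi_1(X)\to\mathrm U(r)$ whose projection to $\mathrm{PU}(r)$ is injective. For every line bundle $M$ on $X$,
\[ h^0(X,M\otimes\Sym^kE)=\max(\deg M+1-g,\,0)\binom{k+r-1}{r-1}+O(k^{r-2}). \]
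In particular, if $r=2$ and $\deg M\le g-1$, the numbers \eqref{eq:mumford} are bounded.
\end{corollary}

The proof of Theorem \ref{thm:main} has four steps.
\begin{enumerate}
\item Move the problem to a $p$-adic field, and find a finite cover of $X$ on which $E$ has transition matrices congruent to $1$ modulo $p^3$.
\item Regard these matrices as $p$-adic differential operators of infinite order, which act on all the $\Sym^k$ at once.
\item Estimate the rank on $\Sym^k$ of any finite matrix of such operators, uniformly in $k$.
\item Replace the \v Cech complex of the cover by a complex of finite matrices independent of $k$, and descend to $X$.
\end{enumerate}

\begin{remark}
The shape of the formula cannot be improved. Let $N$ be a line bundle of degree $0$ on a curve. If $N$ is non-trivial of finite order and $E=N^{\oplus r}$, then $c_0$ is not constant for $\cG=\cO$. If $N$ has infinite order and $E=\cO^{r-1}\oplus N$, then $h^0(\Sym^kE)=\binom{k+r-2}{r-2}$, which has the size of the error term.

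We do not treat arbitrary nef line bundles. Nor do we prove that the bounded error in Corollary \ref{cor:ruled} is periodic, as it is in \cite{CS}.
\end{remark}

\subsection*{Connection with other works}

For general nef line bundles, the known results concern orders of growth; see \cite{Nak}, and \cite{Qin} for recent upper bounds. The analogue of Theorem \ref{thm:main} for $r=1$ is that $h^q(\cF\otimes E^k)$ is eventually periodic. It follows from the Skolem--Mahler--Lech theorem for algebraic groups, which is the tool of \cite{CS}. Skolem's $p$-adic method applies because a numerically trivial line bundle has finite order modulo $p$.

In higher rank, the corresponding property is strong semistability of the reduction. It can fail at infinitely many primes \cite{Bre}, and we do not assume that it holds at any prime. We use instead the Higgs--de Rham flows of Lan, Sheng and Zuo \cite{LSZ} and Langer \cite{La15} to modify the integral structure of $E$. The resulting Proposition \ref{prop:triv} is a special case of a question of Faltings \cite{Fa05} and of Deninger and Werner \cite[Conj.~6]{DW}; see \cite[\S4]{Bh26} for that question. We need it at one prime only, and we include a proof. The calculation in that proof is the one underlying Faltings' functor from Fontaine modules to local systems \cite{Fa89}.

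Interpolating coherent cohomology by reducing a torsor to a small congruence subgroup is a technique from the theory of $p$-adic automorphic forms \cite{AIP,BP}; see also \cite[\S4]{LR}. Our rank estimates use completed algebras of the kind introduced by Ardakov and Wadsley \cite{AW}. Fu \cite{Fu} used such algebras to bound \emph{Betti} cohomology with coefficients in large representations of products of $\mathrm{SL}_2$, and Lemmas \ref{lem:symbol} and \ref{lem:kernel} are a version of his method for symmetric powers in any rank. In the Betti setting, a triangulation supplies a finite complex independent of the weight. For a general coherent sheaf such a complex has to be constructed.

\section{Setup: models and perfectoid rings}

\subsection{Admissible sequences}

For the application to ruled surfaces, we allow a finite group $\Gamma$ of automorphisms of $X$ for which $E$ and $\cG$ are equivariant. Write $V_k$ for the space of homogeneous polynomials of degree $k$ in $x_1,\dots,x_r$.

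\begin{definition}
A sequence $(a_k)$ is \emph{admissible} if $a_k=c(k)\dim V_k+O(k^{r-2})$ for some periodic function $c:\ZZ\to\QQ$.
\end{definition}

Admissible sequences form a $\QQ$-vector space, stable under shifts of $k$. We shall prove that the sequence $\dim H^q(\PP(E),\cG(k))^\Gamma$ is admissible.

\subsection{Choice of a prime}

By \cite[Thm.~1.18]{DPS}, $E$ is an iterated extension of unitary flat bundles. It is therefore slope semistable, and its rational Chern classes vanish.

Spread out all the data over a finitely generated subring $\Lambda\subset\CC$. After localising $\Lambda$, the geometric fibres are smooth and connected, and the bundle is slope semistable on each of them, since this is an open condition \cite{Mar}. Its rational $\ell$-adic Chern classes vanish on each fibre, by smooth proper base change. By Cassels' theorem \cite{Cas}, $\Lambda$ embeds in $\ZZ_p$ for infinitely many $p$. We fix such a prime with $p>r$; in particular $p$ is odd.

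Put $\kappa=\overline\FF_p$ and $W=W(\kappa)$. Dimensions of cohomology groups do not change under field extension. So we may now suppose that $(X,E)$ is the generic fibre of a $\Gamma$-equivariant pair $(\cX,\cE)$, with $\cX$ smooth and projective over $W$, and that the reduction $E_0$ of $\cE$ on the special fibre $X_0$ is slope semistable with vanishing Chern classes.

Let $\overline K$ be an algebraic closure of $W[1/p]$, with integers $\overline\cO$, completion $C$, and valuation normalised by $v(p)=1$. We fix compatible roots $p^{1/p^n}$.

\subsection{Higgs--de Rham flows}\label{sec:flow}

A \emph{chart} is an affine open $U_i=\Spec R_i$ of $\cX$ which meets $X_0$, together with \'etale coordinates $T_a$. The $p$-adic completion $\widehat R_i$ has a unique Frobenius lift $F_i$ with $F_i(T_a)=T_a^p$. We write $F$ for the absolute Frobenius of $X_0$.

A \emph{graded Higgs bundle} of rank $r$ is a bundle $G=\bigoplus_{d=0}^{r-1}G^d$ on $X_0$ with a Higgs field $\theta=\sum\theta_a\,dT_a$ lowering the degree by one. The $\theta_a$ commute, and any product of $r$ of them is zero. Since $p>r$, exponentials of their linear combinations are defined and multiplicative. The grading gives $(G,\theta)\cong(G,-\theta)$, so sign conventions for $\theta$ will not matter.

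The inverse Cartier transform $C^{-1}(G,\theta)$ of \cite{OV} is a flat bundle, with the following description \cite{LSZ15}. On $U_i$ it is $F^*G$, with
\begin{equation}\label{eq:conn}
 \nabla_{\partial/\partial T_a}(F^*s)=T_a^{p-1}F^*(\theta_as).
\end{equation}
The copy on $U_j$ is glued to the copy on $U_i$ by
\begin{equation}\label{eq:glue}
 \exp\Big(\sum_a\frac{F_j(T_a)-T_a^p}{p}\,F^*\theta_a\Big),
\end{equation}
where the $T_a$ are the coordinates of $U_i$.

\begin{theorem}[Lan--Sheng--Zuo, Langer]\label{thm:flow}
Let $\cX$ be smooth and projective over $W$, and let $E_0$ be a slope semistable bundle of rank $r<p$ on $X_0$ with vanishing Chern classes. There are graded Higgs bundles $(E_n,\theta_n)$, for $n\ge0$, with $\theta_0=0$, such that:
\begin{enumerate}
\item[(a)] $(E_{n+1},\theta_{n+1})=\Gr H_n$ for a Griffiths transverse filtration of $H_n=C^{-1}(E_n,\theta_n)$ by subbundles;
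\item[(b)] $(E_{e+f},\theta_{e+f})\cong(E_e,\theta_e)$ for some $e\ge0$ and $f\ge1$.
\end{enumerate}
\end{theorem}

The existence of such a flow of semistable torsion-free sheaves is \cite[Thm.~1.5]{LSZ}. Only the numerical Chern classes matter here: they fix the Hilbert polynomial along the flow, so that boundedness applies. Local freeness is automatic on a curve, and in general it is \cite[Thm.~11]{La15}; see also \cite[\S2]{La22}. Deleting the zero graded pieces of a filtration does not change the associated Higgs bundle, so the degrees can be taken in $[0,r-1]$.

We fix a finite cover of $\cX$ by $\Gamma$-stable charts $U_i$ on which $\cE$ and the graded pieces of $E_0,\dots,E_{e+f}$ are free. Such charts exist around each $\Gamma$-orbit in $X_0$. We write $U_I=\Spec R_I$ for their finite intersections.

\subsection{Perfectoid rings}

Let $\Omega$ be an algebraic closure of $\overline K(X)$. A \emph{finite cover} will mean the normalisation $\cY$ of $\cX$ in a finite extension of its function field inside $\Omega$. Let $\cX^+$ be the limit of these covers, and $R_I^+$ the integral closure of $R_I$ in $\Omega$. We set
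\[ A_I=\varprojlim_nR_I^+/p^n,\qquad B_I=\varprojlim_{x\mapsto x^p}A_I/p,\qquad t=(p,p^{1/p},\dots)\in B_I. \]
Then $A_I[1/p]$ is a perfectoid $C$-algebra with tilt $B_I[1/t]$. The ring $B_I$ is perfect, $t$-adically complete and $t$-torsion-free, and $B_I/t=A_I/p$. Fontaine's map $W(B_I)\to A_I$ is surjective, with kernel generated by $[t]-p$ \cite[\S3]{BMS}. We write $\varphi$ for Frobenius on $B_I$ and on $W(B_I)$.

\begin{lemma}\label{lem:plus}
For \v Cech cohomology with respect to the $U_i$, the following hold.
\begin{enumerate}
\item[(a)] $\check H^1(A/p^a)=0$ for all positive $a\in\ZZ[1/p]$.
\item[(b)] $\check H^0(A[1/p])=C$.
\item[(c)] Suppose given torsors under a finite group over the $B_i[1/t]$, with isomorphisms over the $B_{ij}[1/t]$ satisfying the cocycle condition. Then they have compatible sections.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Bhatt's theorem \cite[Thm.~3.1]{Bh20} gives $H^m(\cX^+,\cO/p)=0$ for $m>0$, for any integral scheme $\cX$ proper and flat over $W$. Hence $p$ is surjective on $H^1(\cX^+,\cO)$ and injective on $H^2(\cX^+,\cO)$. The same then holds for $p^a$, which gives (a).

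(b) It suffices to show that a section $s$ of $\cO_{\cX^+}/p^n$ is constant. After subtracting a constant, $s$ vanishes at some $\overline\cO$-point. It comes from a finite cover $\cY$. Let $b$ be the least valuation of a local lift of $s$ at a generic point of the special fibre of $\cY$. If $b\ge n$, then $s=0$ by normality. If $b<n$, enlarge $\cY$ and divide $s$ by a constant of valuation $b$. By normality we get a function on the reduced special fibre which vanishes at a point, but not identically. This is impossible, since that fibre is proper and connected.

(c) By the tilting equivalence \cite[Thm.~7.12]{Sch}, we may replace $B_I[1/t]$ by $A_I[1/p]$. Finite \'etale algebras over $A_I[1/p]$, and maps between them, descend to a finite level \cite[Lem.~7.5]{Sch}. So the system comes from a torsor on the rigid generic fibre of some $\cY$. This torsor is algebraic by GAGA, and so it becomes trivial on a further finite cover.
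\end{proof}

\section{Trivialisations and congruence frames}

The aim of this section is Proposition \ref{prop:frames}, which is all that the later sections need.

\subsection{Gluing matrices}

For each chart, choose compatible $p$-power roots $T_a^\flat\in B_i$ of its coordinates. By \'etaleness, for $i\in I$ there is a unique $W$-algebra map $\tilde\lambda_i:\widehat R_I\to W(B_I)$ which lifts $\widehat R_I\to A_I$ and sends $T_a$ to $[T_a^\flat]$. It satisfies $\tilde\lambda_iF_i=\varphi\tilde\lambda_i$, since the two sides agree modulo $p$ and on $W[T]$. Let $\lambda_i:R_I/p\to B_I$ be its reduction.

The $\lambda_i$ agree modulo $t$. So $\eta_{ij}=(\lambda_j-\lambda_i)/t$ defines a derivation $R_{ij}/p\to B_{ij}/t$, and these derivations form an additive cocycle. Choose a basis of $E_n$ on each $U_i$, and let
\[ c^{(n)}_{ij}\in\GL_r(B_{ij}/t) \]
be the matrix of $\exp\theta_n(\eta_{ij})$, from the $j$-th basis to the $i$-th. For each $n$ these matrices form a cocycle. We choose the bases so that $c^{(0)}$ is the reduction of a cocycle for $\cE$, and so that $c^{(e+f)}=c^{(e)}$.

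\begin{lemma}\label{lem:step}
Let $0\le n<e+f$. There are $P_i,Q_i\in\GL_r(B_i)$ and a matrix $D=\diag(t^{d_1},\dots,t^{d_r})$, with integers $0\le d_l\le r-1$, such that $M_i^{(n)}=P_iDQ_i$ has the following property. For every lift $g\in\Mat_r(B_{ij})$ of $c_{ij}^{(n)}$, the matrix
\[ M_i^{(n)}\,\varphi(g)\,(M_j^{(n)})^{-1} \]
lies in $\Mat_r(B_{ij})$ and lifts $c_{ij}^{(n+1)}$.
\end{lemma}

\begin{proof}
On $U_{ij}$ we use the coordinates $T_a$ of $U_i$. Write
\[ \tilde z_a=\tilde\lambda_j(T_a)-\tilde\lambda_i(T_a)=([t]-p)\,\tilde y_a, \]
and let $z_a=ty_a$ be the reduction modulo $p$. Thus $y_a\equiv\eta_{ij}(T_a)$ modulo $t$. Taylor's formula defines a linear map over $B_{ij}/t^p$,
\[ \tau_{ij}:\lambda_j^*H_n\to\lambda_i^*H_n,\qquad \lambda_j^*s\mapsto\sum_{|\alpha|<p}\frac{z^\alpha}{\alpha!}\,\lambda_i^*(\nabla^\alpha s). \]
We compute it in two ways.

First we use the description of $H_n$ in \S\ref{sec:flow}, writing $\theta_a$ for the components of $\theta_n$. Since $\lambda_iF\equiv\lambda_jF$ modulo $t^p$, it identifies both the source and the target with $\varphi^*(E_n\otimes B_{ij}/t)$. For the connection \eqref{eq:conn}, modulo terms of degree $p$ in $z$, we have
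\[ \sum_{|\alpha|<p}\frac{z^\alpha}{\alpha!}\nabla^\alpha(F^*s)=\exp\Big(\sum_a\frac{(T_a+z_a)^p-T_a^p-z_a^p}{p}\,F^*\theta_a\Big)F^*s. \]
Indeed, as operators on $s$, both sides agree at $z=0$ and solve $\partial\Psi/\partial z_a=(T_a+z_a)^{p-1}\Psi\theta_a$ in degrees less than $p-1$. Combining this with \eqref{eq:glue} gives $\tau_{ij}=\exp(\sum_aw_a\varphi^*\theta_a)$, where $w_a$ is the reduction of
\[ \frac{\tilde\lambda_j(F_jT_a)-\tilde\lambda_j(T_a)^p}{p}+\frac{\tilde\lambda_j(T_a)^p-\tilde\lambda_i(T_a)^p-\tilde z_a^{\,p}}{p}=\frac{\varphi(\tilde z_a)-\tilde z_a^{\,p}}{p}. \]
Now $\varphi(\tilde z_a)=([t]^p-p)\varphi(\tilde y_a)$, while $\tilde z_a^{\,p}\equiv[t]^p\tilde y_a^{\,p}$ modulo $p^2$. Hence $w_a\equiv-y_a^p$ modulo $t^p$, that is,
\[ \tau_{ij}=\varphi^*\exp(-\theta_n(\eta_{ij})). \]

Next, choose on each $U_i$ a basis $s_1,\dots,s_r$ of $H_n$ adapted to the filtration, with $s_l\in\Fil^{d_l}$ and with the same $d_l$ for all $i$. By the first computation and the isomorphism $(E_n,\theta_n)\cong(E_n,-\theta_n)$, the matrix of $\tau_{ij}$ in these bases has the form $Q_i\varphi(c^{(n)}_{ij})Q_j^{-1}$. By transversality, the $s_m$-component of $\nabla^\alpha s_l$ vanishes if $|\alpha|<d_l-d_m$. If $|\alpha|=d_l-d_m$, it is the corresponding component of $\theta_{n+1}^\alpha$. Since $z^\alpha=t^{|\alpha|}y^\alpha$, conjugating by $D$ gives an integral matrix, whose reduction modulo $t$ is the matrix of $\exp\theta_{n+1}(\eta_{ij})$ in the induced bases of $E_{n+1}$. A change of basis $P_i$ turns it into $c_{ij}^{(n+1)}$.

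This last step involves the entries of $Q_i\varphi(g)Q_j^{-1}$ only modulo $t^r$, so it does not depend on the lift $g$.
\end{proof}

\subsection{Trivialisation at infinite level}

\begin{proposition}\label{prop:triv}
The modules $\cE(U_i)\otimes_{R_i}A_i[1/p]$ have bases which agree on all overlaps.
\end{proposition}

\begin{proof}
Put $\beta=(r-1)/(p-1)<1$. For a matrix $M$ over $B_I[1/t]$, let $v_t(M)$ be the supremum of the $a\in\ZZ[1/p]$ such that $t^{-a}M$ has entries in $B_I$. Then $v_t(\varphi M)=p\,v_t(M)$ and $v_t(MM')\ge v_t(M)+v_t(M')$.

\emph{Step 1: the periodic part of the flow.} Set
\[ N_i=M_i^{(e+f-1)}\,\varphi(M_i^{(e+f-2)})\cdots\varphi^{f-1}(M_i^{(e)}). \]
Then $v_t(N_i)\ge0$ and $v_t(N_i^{-1})\ge-\beta(p^f-1)$. By Lemma \ref{lem:step}, the map $g\mapsto N_i\varphi^f(g)N_j^{-1}$ preserves the set of lifts of $c_{ij}^{(e)}$. If two lifts satisfy $v_t(g-g')=a\ge1$, then the difference of their images has valuation at least
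\[ p^fa-\beta(p^f-1)\ge a+(1-\beta)(p^f-1). \]
So the map has a unique fixed point $g_{ij}$ among the lifts. The same uniqueness over triple overlaps shows that $(g_{ij})$ is a cocycle.

By Lang's theorem, the invertible solutions of $Z=N_i\varphi^f(Z)$ form a $\GL_r(\FF_{p^f})$-torsor over $B_i[1/t]$. Left multiplication by the $g_{ij}$ glues these torsors. Lemma \ref{lem:plus}(c) therefore gives solutions $Z_i\in\GL_r(B_i[1/t])$ with
\begin{equation}\label{eq:Z}
 Z_i=g_{ij}Z_j.
\end{equation}
From $\varphi^f(Z_i)=N_i^{-1}Z_i$ and $\varphi^f(Z_i^{-1})=Z_i^{-1}N_i$ we get $v_t(Z_i)\ge-\beta$ and $v_t(Z_i^{-1})\ge0$. Fix $b\in\ZZ[1/p]$ with $\beta<b<1$. After multiplying all the $Z_i$ by one power of $t$, which preserves \eqref{eq:Z}, both $Z_i$ and $t^bZ_i^{-1}$ have entries in $B_i$.

\emph{Step 2: modifying the lattice.} We claim that, for each $n\le e$, the modules $\cE(U_i)\otimes A_i[1/p]$ have bases whose transition matrices $h_{ij}$ are integral and satisfy
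\[ h_{ij}\equiv\varphi^{-n}(c^{(n)}_{ij})\pmod{p^{1/p^n}}. \]
For $n=0$ we take bases of $\cE$. Suppose that the claim holds for some $n<e$. The map $\varphi^{-n-1}$ identifies $B_I/t^p$ with $A_I/p^{1/p^n}$. It sends $t$ to $p^{1/p^{n+1}}$, and $\varphi(c_{ij}^{(n)})$ to $h_{ij}$. Lift the images of $P_i$ and $Q_i$ to $\tilde P_i,\tilde Q_i\in\GL_r(A_i)$, and put
\[ \tilde M_i=\tilde P_i\,\diag(p^{d_l/p^{n+1}})\,\tilde Q_i. \]
As noted in its proof, Lemma \ref{lem:step} is a statement about matrix entries modulo $t^r$, so it carries over through this identification. Thus $\tilde M_ih_{ij}\tilde M_j^{-1}$ has the required property for $n+1$.

Now take $n=e$ and put $a=p^{-e}$. Let $\tilde Z_i,\tilde Z_i'\in\Mat_r(A_i)$ lift $\varphi^{-e}(Z_i)$ and $\varphi^{-e}(t^bZ_i^{-1})$ modulo $p^a$. Their product is congruent to $p^{ab}$ modulo $p^a$. Since $b<1$, it follows that $\tilde Z_i$ is invertible over $A_i[1/p]$ and that $p^{ab}\tilde Z_i^{-1}$ is integral. By \eqref{eq:Z} we have $h_{ij}\tilde Z_j\equiv\tilde Z_i$ modulo $p^a$. Hence
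\[ \tilde Z_i^{-1}h_{ij}\tilde Z_j\equiv1\pmod{p^{a(1-b)}}. \]

\emph{Step 3: successive approximation.} If the transition matrices have the form $1+p^\delta Y_{ij}$ with $\delta>0$, then $(Y_{ij})$ is an additive cocycle modulo $p^\delta$. By Lemma \ref{lem:plus}(a), a change of bases congruent to $1$ modulo $p^\delta$ replaces $\delta$ by $2\delta$. Repeating this and passing to the limit proves the proposition.
\end{proof}

\subsection{Descent to finite level}

\begin{proposition}\label{prop:frames}
There are a finite extension $K$ of $W[1/p]$, with ring of integers $\cO$, and a finite cover $\cY$ over $\cO$ whose generic fibre $Y$ is Galois over $X_K/\Gamma$, with group $\Delta$, such that the following holds. Let $S_I$ be the $p$-adically completed coordinate ring of the preimage of $U_I$ in $\cY$. There are bases $\be_i$ of $\cE(U_i)\otimes S_i[1/p]$ and constant matrices $\gamma_\sigma\in\GL_r(\cO)$, for $\sigma\in\Delta$, with
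\[ \be_j=\be_i\,u_{ij},\qquad\sigma(\be_i)=\be_i\,u_{\sigma,i}\,\gamma_\sigma, \]
where $u_{ij}\in1+p^3\Mat_r(S_{ij})$ and $u_{\sigma,i}\in1+p^3\Mat_r(S_i)$.
\end{proposition}

\begin{proof}
Let $\be$ be the global basis of Proposition \ref{prop:triv}. By Lemma \ref{lem:plus}(b), the profinite group $\Gal(\Omega/\overline K(X)^\Gamma)$ acts on it by $\sigma(\be)=\be\,\rho(\sigma)$, for a continuous homomorphism $\rho$ to $\GL_r(C)$. A compact subgroup of $\GL_r(C)$ preserves a lattice, so we may assume that $\rho$ takes values in $\GL_r(\cO_C)$.

Express $\be$ in a basis of $\cE(U_i)$. Approximate the resulting matrix and its inverse by matrices over $R_i^+[1/p]$, closely enough that their product is $1$ modulo $p$ and that the first defines a basis $\be_i\in\be\,(1+p^3\Mat_r(A_i))$. The entries of these matrices lie in a finite Galois extension of $\overline K(X)^\Gamma$ containing $\overline K(X)$; call its group $\Delta$. For $\sigma\in\Delta$, choose $\gamma_\sigma\in\GL_r(\overline\cO)$ congruent modulo $p^3$ to the image under $\rho$ of a lift of $\sigma$. All of this is defined over some finite extension $K$.

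The required congruences hold over the rings $A_I$. By normality, $S_I/p\to A_I/p$ is injective, so $S_I[1/p]\cap A_I=S_I$. Hence $\be_i$ is a basis over $S_i[1/p]$, and the congruences hold over the $S_I$.
\end{proof}

\section{Differential operators and ranks in families}

In this section $K$ is a finite extension of $W[1/p]$, with ring of integers $\cO$ and uniformiser $\varpi$, and $V_k$ has coefficients in $K$.

\subsection{The algebra of operators}

Fix a non-zero $\hbar\in\varpi\cO$, and put $\xi_l=\hbar\,\partial/\partial x_l$. Let $\cD$ be the $p$-adic completion of the $\cO$-algebra with basis $x^\alpha\xi^\beta$, for $|\alpha|=|\beta|$. It acts on every $V_k$, and it is commutative modulo $\hbar$. Its reduction $\overline\cD=\cD/\varpi$ is the subring of $\kappa[x,\xi]$ generated by the $x_m\xi_l$.

The element $\eu=\sum x_l\xi_l$ is central, and acts on $V_k$ by $\hbar k$. Since $r\ge2$, it is irreducible in $\kappa[x,\xi]$. So $\overline\cD/(\eu)$, which is a subring of $\kappa[x,\xi]/(\eu)$, is a domain.

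For a matrix $g$, let $[g]$ be the substitution $P(x)\mapsto P(xg)$. If $g\in\GL_r(\cO)$, then $[g]$ normalises $\cD$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
 [g]=\sum_\alpha\frac{(x(g-1))^\alpha}{\hbar^{|\alpha|}\,\alpha!}\,\xi^\alpha.
\end{equation}
Since $v(\alpha!)\le|\alpha|/2$, we have $[g]\in1+\varpi\cD$ whenever $v(g-1)\ge v(\hbar)+3/4$.

\subsection{Kernels}

\begin{lemma}\label{lem:symbol}
Let $a\in\cD$. Suppose that its reduction $\bar a$ is not divisible by $\eu$ and has degree at most $d$ in $x$. Then $\dim\ker(a|V_k)\le\dim V_k-\dim V_{k-d}$ for all $k\ge d$.
\end{lemma}

\begin{proof}
There is a $\kappa$-point of the quadric $\eu=0$, with $\xi\ne0$, at which $\bar a$ does not vanish. Conjugating by $\GL_r(\cO)$, we may assume that $\xi=(1,0,\dots,0)$ at this point, so that $x_1=0$ there. Then
\[ \psi(y_2,\dots,y_r)=\bar a(0,y_2,\dots,y_r;\,1,0,\dots,0) \]
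is a non-zero polynomial of degree at most $d$.

Consider the lattice in $V_k$ with basis
\[ b_\alpha=\hbar^{|\alpha|}\,x_2^{\alpha_2}\cdots x_r^{\alpha_r}\,\frac{x_1^{k-|\alpha|}}{(k-|\alpha|)!},\qquad|\alpha|\le k. \]
For $m\ge2$, the operator $x_m\xi_1$ raises $\alpha_m$ by one, and kills $b_\alpha$ if $|\alpha|=k$. Every other $x_m\xi_l$ maps the lattice into $\hbar$ times itself. So the reduction of the lattice is $\kappa[y_2,\dots,y_r]/(y_2,\dots,y_r)^{k+1}$, and $a$ acts on it as multiplication by $\psi$. Comparing terms of lowest degree shows that this is injective on polynomials of degree at most $k-d$. Hence the rank of $a$ is at least $\dim V_{k-d}$.
\end{proof}

We now let the weight vary in a progression $k=k_0+n_0s$, with $s=0,1,2,\dots$. The algebra
\[ \cA=(\cO\langle s\rangle\mathbin{\widehat\otimes}\cD)\big/\big(\eu-\hbar(k_0+n_0s)\big) \]
acts on each of these $V_k$, by specialising $s$. It is $\varpi$-adically complete and $\varpi$-torsion-free, and $\cA/\varpi=\kappa[s]\otimes\overline\cD/(\eu)$ is a Noetherian domain. So $\cA$ is a Noetherian domain. It therefore has a skew field of fractions $\cQ$, and the $\varpi$-adic filtration defines a valuation $v$ on $\cQ$ extending that of $K$.

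\begin{lemma}\label{lem:kernel}
If $a\in\cA$ is non-zero, then $\dim\ker(a|V_k)=O(k^{r-2})$ along the progression.
\end{lemma}

\begin{proof}
Choose monomials $m_\mu\in\cD$ which reduce to a $\kappa$-basis of $\overline\cD/(\eu)$. Then $a=\sum c_\mu(s)m_\mu$, with $c_\mu\in\cO\langle s\rangle$ tending to $0$. Let $c$ generate the ideal spanned by the $c_\mu$ in the principal ideal domain $K\langle s\rangle$, and write $c_\mu=cc'_\mu$.

The Gauss norm is multiplicative, so $c_\mu'\to0$. Finitely many of the $c'_\mu$ generate the unit ideal, so $\max_\mu|c'_\mu(s)|$ has a positive lower bound for $s\in\ZZ_p$. This maximum is therefore attained only in a finite set of indices which is independent of $s$. Away from the finitely many zeros of $c$, it follows that $a$ acts on $V_k$ as a non-zero multiple of an element of $\cD$ to which Lemma \ref{lem:symbol} applies, with $d$ independent of $s$.
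\end{proof}

\subsection{Adjoining a constant matrix}

To descend from $Y$ to $X$, we must also allow one operator $[\gamma]$ which need not belong to $\cD$. The parameter $\hbar$ has to be chosen to suit it.

\begin{definition}
We say that $\hbar$ is \emph{adapted} to $\gamma\in\GL_r(\cO)$ if $0<v(\hbar)\le9/4$ and there are $m\ge1$ and $b\in\cO^\times$ such that
\begin{enumerate}
\item[(i)] $v((\gamma/b)^m-1)\ge v(\hbar)+3/4$;
\item[(ii)] $\gamma^j$ is not scalar modulo $\hbar$ for $0<j<m$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:adapted}
After enlarging $K$, there is an $\hbar$ adapted to $\gamma$.
\end{lemma}

\begin{proof}
Let $\omega(g)$ be the supremum of $v(g-c)$ over scalars $c\in\cO^\times$. Since $\kappa$ is algebraic over $\FF_p$, there is a least $m\ge1$ with $\omega(\gamma^m)\ge2$. Put $w=\min(\omega(\gamma^m),3)$ and take $v(\hbar)=w-3/4$. Then (i) holds, with $b$ an $m$-th root of a suitable scalar.

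Suppose that (ii) fails for $j$. Replacing $j$ by $\gcd(j,m)$, we may assume that $j$ is a proper divisor of $m$. We have $5/4\le v(\hbar)\le\omega(\gamma^j)<2$, so $w<3$ and $w=\omega(\gamma^m)$. Raising to the $p$-th power gives $\omega(\gamma^{pj})\ge v(\hbar)+1>w\ge2$. Hence $m$ divides $pj$, so $m=pj$ and $\omega(\gamma^m)>w$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:rank}
Suppose that $\hbar$ is adapted to $\gamma$. Let $\Phi$ be a finite matrix with entries in the algebra generated by $\cD[1/p]$ and $[\gamma]$, and let $\Phi_k$ be the map it defines between sums of copies of $V_k$. Then the sequence $\rk\Phi_k$ is admissible.
\end{proposition}

\begin{proof}
Choose $n_0$ with $b^{n_0}\equiv1$ modulo $p$. It suffices to treat each progression $k=k_0+n_0s$. On such a progression, $b^k$ is given by an element of $\cO\langle s\rangle$, and $[\gamma]=b^k[\gamma/b]$ on $V_k$.

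Let $\cM$ be the quotient of $\prod_k\operatorname{End}(V_k)$, taken over the progression, by the ideal of sequences of rank $O(k^{r-2})$. A matrix over $\cM$ has a sequence of ranks which is well defined up to $O(k^{r-2})$, and multiplication by invertible matrices does not change it. By Lemma \ref{lem:kernel}, the non-zero elements of $\cA$ become units in $\cM$. So $\cQ$ embeds in $\cM$.

Let $\tau$ be the automorphism of $\cQ$ given by conjugation by $[\gamma/b]$. By (i) and \eqref{eq:taylor}, the element $u=[\gamma/b]^m$ is a unit of $\cD$. Hence $z\mapsto[\gamma/b]$ defines a homomorphism to $\cM$ from the crossed product
\[ \cQ'=\bigoplus_{j=0}^{m-1}\cQ z^j,\qquad za=\tau(a)z,\quad z^m=u, \]
and $\Phi$ comes from a matrix over $\cQ'$.

We claim that $\tau^j$ is not inner for $0<j<m$. Since $\cA$ is commutative modulo $\hbar$, we have $v(aya^{-1}-y)\ge v(\hbar)$ for $y\in\cA$ and $a\in\cA\setminus\{0\}$. For a fraction $a_2^{-1}a_1$, the corresponding difference is conjugate to $a_1ya_1^{-1}-a_2ya_2^{-1}$, so the same bound holds. Thus, if $\tau^j$ is inner, it is the identity on $\cA/\hbar$. Now the map
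\[ \mathfrak{sl}_r(\cO)\to\cA,\qquad(y_{ml})\mapsto\sum y_{ml}\,x_m\xi_l, \]
is equivariant for conjugation, and it is injective modulo $\varpi$ because $p\nmid r$. So $\gamma^j$ centralises $\mathfrak{sl}_r(\cO/\hbar)$, which contradicts (ii). This proves the claim.

A crossed product of a skew field by a finite group of outer automorphisms is simple Artinian. So $\cQ'$ is simple Artinian; let $l$ be its length as a module over itself. Over such a ring, two matrices of the same size are equivalent when their images have the same length. If the image of $\Phi$ has length $l'$, then $\Phi^{\oplus l}$ is therefore equivalent to an identity matrix of size $l'$ bordered by zeros. Taking ranks in $\cM$, we obtain
\[ l\rk\Phi_k=l'\dim V_k+O(k^{r-2}).\qedhere \]
\end{proof}

\section{The asymptotic formula}

We keep the notation of Proposition \ref{prop:frames}.

\subsection{The \v Cech complex}

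Replacing $\cG$ by a twist only shifts $k$. We may therefore assume that $\cG$ is regular relative to the projection $\pi:\PP(E)\to X$. It then has Quillen's resolution \cite[\S8.1]{Qui}
\[ 0\to\pi^*\cF_{r-1}(-r+1)\to\dots\to\pi^*\cF_1(-1)\to\pi^*\cF_0\to\cG\to0, \]
with $\cF_j$ coherent on $X$. The resolution is functorial, and hence $\Gamma$-equivariant. For $k\ge r$, it identifies the cohomology of $\cG(k)$ with the hypercohomology of a complex with terms $\cF_j\otimes\Sym^{k-j}E$, whose differentials come from fixed maps $\cF_j\to\cF_{j-1}\otimes E$.

Pull this complex back to $Y$ term by term, and let $H^q_k$ be its hypercohomology. The morphism $Y\to X_K$ is finite, and taking invariants is exact in characteristic $0$. So
\begin{equation}\label{eq:inv}
 \dim H^q(\PP(E),\cG(k))^\Gamma=\dim_K(H_k^q)^\Delta.
\end{equation}

Extend the pullback of $\cF_j$ to a $\Delta$-equivariant coherent sheaf on $\cY$ without $p$-torsion. Let $C_j$ be the $p$-adic completion of its ordered \v Cech complex for the preimages of the $U_i$. On $U_I$, we trivialise $E$ by the basis $\be_i$, with $i$ the least element of $I$. By the theorem on formal functions, $H_k^q$ is then the cohomology of
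\[ \cC_k=\bigoplus_jC_j\otimes_\cO V_{k-j}. \]
Let $d_0$ be the sum of the differentials of the $C_j$, with the usual signs. The differential $d$ of $\cC_k$ differs from $d_0$ in two ways:
\begin{itemize}
\item in the \v Cech differential, the face which omits the first index is multiplied by $[u_{i_0i_1}]$;
\item the maps $\cF_j\to\cF_{j-1}\otimes E$ contribute terms $\sum_l\phi_l\otimes x_l$, with $\phi_l:C_j[1/p]\to C_{j-1}[1/p]$ bounded and independent of $k$.
\end{itemize}
Rescaling the summands of $\cC_k$ by powers of $p$, we may assume that $\phi_l(C_j)\subset pC_{j-1}$.

\subsection{Interpolation in the weight}

Fix $\sigma\in\Delta$, and put $\gamma=\gamma_\sigma$. Extend scalars so that there is an $\hbar$ adapted to $\gamma$, as in Lemma \ref{lem:adapted}. Let $\cR$ be the ring of block matrices whose $(j',j)$ entry is a series
\[ \sum_{|\alpha|-|\beta|=j-j'}\phi_{\alpha\beta}\otimes x^\alpha\xi^\beta, \]
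where the $\phi_{\alpha\beta}:C_j\to C_{j'}$ are $\cO$-linear and tend to $0$ $p$-adically. This ring is $\varpi$-adically complete, acts on every $\cC_k$, and is normalised by $[\gamma]$.

Since $3\ge v(\hbar)+3/4$, the expansion \eqref{eq:taylor} converges for the matrices $u_{ij}$ and $u_{\sigma,i}$. On the component with least index $i$, the element $\sigma$ acts by $[u_{\sigma,i}][\gamma](\sigma\otimes1)$. We thus have expressions, independent of $k$, of the form
\begin{equation}\label{eq:family}
 d\in d_0+\varpi\cR,\qquad\sigma\in\cR\,[\gamma].
\end{equation}

\begin{proposition}\label{prop:finite}
There are finite free graded summands $P_j\subset C_j$, and operators $\partial\in\cR$ and $\Sigma\in\cR[\gamma]$ on $\bigoplus_jP_j\otimes V_{k-j}$, with the following properties. For every $k\ge r$, the operator $\partial$ is a differential with cohomology $H_k^\bullet$, and $\Sigma$ is a chain map inducing $\sigma$.
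\end{proposition}

\begin{proof}
The complex $C_j/\varpi$ has finite-dimensional cohomology, since $\cY$ is proper. Split it into its boundaries, a complement to the boundaries in the cycles, and a complement to the cycles. As $C_j$ is complete and $\varpi$-torsion-free, lifting bases gives a graded decomposition
\[ C_j=C_j''\oplus P_j\oplus C_j', \]
with $P_j$ finite free and $d_0:C_j'\to C_j''$ an isomorphism. Write $\cC_k=\cC''\oplus\mathcal P\oplus\cC'$ for the resulting decomposition.

By \eqref{eq:family}, the component $\cC'\to\cC''$ of $d$ is invertible, and its inverse is given by a geometric series in $\cR$. Let $h\in\cR$ be this inverse, extended by zero on $\mathcal P\oplus\cC'$. Put
\[ J=(1-hd)|_{\mathcal P},\qquad\Pi=\pr_{\mathcal P}\circ(1-dh). \]
The image of $J$ consists of those $y\in\mathcal P\oplus\cC'$ with $dy\in\mathcal P\oplus\cC'$, so it is a subcomplex. It is complementary to the acyclic subcomplex $\cC'\oplus d\cC'$. The map $\Pi$ kills the latter, and $\Pi J=1$. We may therefore take $\partial=\Pi dJ$ and $\Sigma=\Pi\sigma J$.
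\end{proof}

\subsection{Proof of the main theorem}

Theorem \ref{thm:main} is the case $\Gamma=1$ of the following result.

\begin{theorem}\label{thm:equiv}
The sequence $\dim H^q(\PP(E),\cG(k))^\Gamma$ is admissible.
\end{theorem}

\begin{proof}
Let $\sigma\in\Delta$ have order $n$. The chain map $\varepsilon=\frac1n\sum_{l=0}^{n-1}\Sigma^l$ induces the projector of $H_k^q$ onto its $\sigma$-invariants. Computing the rank of the induced map gives
\[ \dim(H_k^q)^\sigma=\rk\begin{pmatrix}\varepsilon^q&\partial^{q-1}\\ \partial^q&0\end{pmatrix}-\rk\partial^{q-1}-\rk\partial^q, \]
where superscripts denote cohomological degrees. Each term is the rank of a finite matrix of operators between spaces $V_{k-j}$. Compose these matrices with the surjections $\xi_1^j:V_k\to V_{k-j}$ and the injections $x_1^j:V_{k-j}\to V_k$. The ranks do not change, and the entries now lie in the algebra generated by $\cD[1/p]$ and $[\gamma]$. By Proposition \ref{prop:rank}, the sequence $\dim(H_k^q)^\sigma$ is admissible.

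For any representation $H$ of $\Delta$, group the traces of the elements of $\Delta$ according to the cyclic subgroup which they generate. M\"obius inversion gives
\[ |\Delta|\dim H^\Delta=\sum_{\Delta''\subset\Delta'}\mu([\Delta':\Delta''])\,|\Delta''|\dim H^{\Delta''}, \]
where the sum is over pairs of nested cyclic subgroups. Hence $\dim(H_k^q)^\Delta$ is admissible, and \eqref{eq:inv} completes the proof.
\end{proof}

\section{Ruled surfaces and the leading coefficient}

We now work over $\CC$ again.

\subsection{Ruled surfaces}

\begin{proof}[Proof of Corollary \ref{cor:ruled}]
Write the surface as $\PP(E)$, with $E$ of rank $2$ on a curve $X$ of genus $g$. Then $\cO(D)=\cO(a)\otimes\pi^*M$ and $\cO(A)=\cO(a_0)\otimes\pi^*M_0$. Put $n=ak+a_0$. There are no sections if $n<0$, and otherwise
\[ h^0(A+kD)=h^0(X,\Sym^nE\otimes M^k\otimes M_0). \]
If $a<0$, the result follows. If $a=0$, it follows from Riemann--Roch when $\deg M>0$, and the dimensions are bounded when $\deg M\le0$. So let $a>0$.

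Suppose first that $E$ is unstable. Then $\Sym^nE\otimes M^k\otimes M_0$ has a filtration with line bundle quotients, whose degrees $\delta_0>\dots>\delta_n$ form an arithmetic progression with fixed difference. The subbundle formed by the degrees above $2g-2$ has no $H^1$, and the quotient formed by the negative degrees has no $H^0$. The number of remaining degrees is bounded. Hence
\[ h^0(A+kD)=\sum_l\max(\delta_l+1-g,\,0)+O(1). \]
Here $\delta_l$ is affine-linear in $(l,k)$, so the sum is a rational quasi-polynomial of degree at most $2$ for large $k$.

Suppose now that $E$ is semistable, of slope $\mu$. Then $\Sym^nE\otimes M^k\otimes M_0$ is semistable, and its slope is $k(a\mu+\deg M)$ plus a constant. If $a\mu+\deg M\ne0$, then $h^0$ is eventually zero or equal to the Euler characteristic.

There remains the case $a\mu+\deg M=0$. Choose a Galois cover $\nu:X'\to X$, with group $\Gamma$, whose ramification indices over the support of a divisor of $M$ are divisible by $a$. Then $\nu^*M\cong N^a$ equivariantly, for an equivariant line bundle $N$. The bundle $E'=\nu^*E\otimes N$ is semistable of degree $0$, and so it is numerically flat. Moreover,
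\[ h^0(A+kD)=\dim H^0(X',\Sym^nE'\otimes N^{-a_0}\otimes\nu^*M_0)^\Gamma. \]
By Theorem \ref{thm:equiv}, this is $c(n)(n+1)+O(1)$, with $c$ periodic and rational.
\end{proof}

\subsection{Faithful monodromy}

Let $X$ have any dimension, and let $E$ come from a representation $\rho:\pi_1(X)\to\mathrm U(r)$ whose projection to $\mathrm{PU}(r)$ is injective. Let $\cF$ be a vector bundle on $X$, and let $c_q$ be the function which Theorem \ref{thm:main} attaches to $\pi^*\cF$. Write $h^q_{(2)}(\cF)$ for the von Neumann dimension of the space of $L^2$ harmonic $\cF$-valued $(0,q)$-forms on the universal cover \cite{Ati}. The following is a form of Kazhdan's inequality \cite{Kaz}, with the standard heat kernel proof.

\begin{proposition}\label{prop:kazhdan}
We have $0\le c_q(k)\le h^q_{(2)}(\cF)$ for all $k$.
\end{proposition}

\begin{proof}
The first inequality is clear. Let $\mathcal K_T$ be the heat kernel of the Dolbeault Laplacian on the universal cover at time $T$. For $\gamma\in\pi_1(X)$, let $I_T(\gamma)$ be the integral of $\tr(\mathcal K_T(x,\gamma x)\gamma)$ over a fundamental domain. The sum of the $I_T(\gamma)$ converges absolutely, and the heat kernel on $X$ is obtained by summing over $\pi_1(X)$ \cite{Don}. Bounding the dimension of the harmonic forms by the heat trace gives
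\[ h^q(X,\cF\otimes\Sym^kE)\le\sum_\gamma I_T(\gamma)\,\tr\Sym^k\rho(\gamma). \]
If $\gamma\ne1$, then $\rho(\gamma)$ is not scalar. So $\det(1-z\rho(\gamma))^{-1}$ has poles of order at most $r-1$, and $\tr\Sym^k\rho(\gamma)=O(k^{r-2})$. Divide by $\dim V_k$, and let $k\to\infty$ in a progression on which $c_q$ is constant. By dominated convergence, $c_q(k)\le I_T(1)$. Finally, $I_T(1)\to h^q_{(2)}(\cF)$ as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:faithful}]
By Serre duality and Riemann--Roch, we may assume that $d=\deg M\le g-1$. Give $X$ the hyperbolic metric, and $M$ a metric of constant curvature. The holomorphic $L^2$ sections of $M$ on the unit disc are then the holomorphic functions $\psi$ with
\[ \int_{|z|<1}|\psi(z)|^2\,(1-|z|^2)^{\frac d{g-1}-2}\,dx\,dy<\infty. \]
The exponent is at most $-1$, so $\psi=0$. Hence $c_0=0$ by Proposition \ref{prop:kazhdan}, and Theorem \ref{thm:main} gives the result.
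\end{proof}

\subsection{A conjectural formula}

We expect the bound of Proposition \ref{prop:kazhdan} to be attained.

\begin{conjecture}
In the setting of Proposition \ref{prop:kazhdan}, we have $c_q(k)=h^q_{(2)}(\cF)$ for all $q$ and $k$.
\end{conjecture}

By Theorem \ref{thm:main}, this would imply that these $L^2$-dimensions are rational. The missing ingredient is a bound, uniform in $k$, for the proportion of small non-zero eigenvalues of the Laplacian on $\cF\otimes\Sym^kE$. Our $p$-adic argument does not provide one.

\end{document}
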